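\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbf P}
\newcommand{\C}{\mathbf C}
\newcommand{\cC}{\mathcal C}

\title{Secant varieties of Segre products of arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Abo, Ottaviani and Peterson showed that all but at most $n$ of the secant varieties of $(\PP^n)^k$ have the expected dimension. We replace the factors by arbitrary non-degenerate $d$-dimensional subvarieties of $\PP^n$ and find, for every $s$, the exact minimum of the dimension of the $s$-secant variety of such a product. The result holds for all $n$ when $k\ge13$, and for large $n$ when $k\ge4$. Cones over curves attain the minimum. As a consequence, the $k$-th Segre power of every non-degenerate subvariety of $\PP^n$ is non-defective once $k\ge\max\{13,(n+1)\log2\}$, and this fails for $4\le k\le n\log 2-1$. We also give a numerical criterion for non-defectivity when the factors have different dimensions and different ambient spaces.
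\end{abstract}

\tableofcontents

\section{Introduction}

All varieties in this paper are complex, projective, irreducible and of positive dimension. Let $X\subseteq\PP^{N-1}$ be non-degenerate, that is, contained in no hyperplane, and put $D=\dim X+1$. The {\it $s$-secant variety} $\sigma_s(X)$ is the closure of the union of the linear spans of $s$ points of $X$. Its dimension is at most $\min\{sD,N\}-1$. If equality holds for every $s$ then $X$ is {\it non-defective}, and otherwise it is {\it defective}. The {\it Segre product} of varieties $Z_i\subseteq\PP(U_i)$ is $Z_1\times\dots\times Z_k\subseteq\PP(U_1\otimes\dots\otimes U_k)$.

Abo, Ottaviani and Peterson \cite[Theorem 5.2]{AOP} proved that for $k\ge3$ the variety $\sigma_s((\PP^n)^k)$ has the expected dimension, except possibly for $n$ consecutive values of $s$ near $(n+1)^k/(kn+1)$. Our goal is a theorem of this kind in which the factors are arbitrary varieties and no value of $s$ is excluded. We prove in Theorem~\ref{main} that if $Z_1,\dots,Z_k\subseteq\PP^n$ are non-degenerate of dimension $d$, then for all $s$
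$$\dim\sigma_s(Z_1\times\dots\times Z_k)+1\ \ge\ \min\left\{s(kd+1),\ (n+1)^k,\ s(k+1)+(n+1)^k-(n-d+2)^k\right\},$$
provided that $k\ge13$, or that $k\ge4$ and $n\ge10^6$. Equality holds for cones over curves, so the bound is optimal for each $s$. It tells us exactly for which $(n,d,k)$ in this range all such products are non-defective.

Section 2 reduces the problem to cones over rational normal curves. Section 3 contains the method. A stationarity argument computes the span of many tangent spaces up to an error of order $D^2$. We remove the error by specializing small groups of points so that the limit of their tangent spaces contains one vector that can still be moved. Section 4 treats factors of arbitrary dimensions, Section 5 proves the bound above, and Section 6 lists what remains open.

Secant varieties of Segre products parametrize limits of sums of decomposable tensors whose factors obey given algebraic constraints. Earlier work concerns mostly homogeneous factors. Lickteig \cite{Li} settled $(\PP^n)^3$. Catalisano, Geramita and Gimigliano \cite{CGG} proved that $(\PP^1)^k$ is non-defective for $k\ge5$. Laface and Postinghel \cite{LP} classified the defective products of rational normal curves; in view of Lemma~\ref{degen}, the case $d=1$ of our theorem is theirs. Abo, Brambilla, Galuppi and Oneto \cite{ABGO} treated products of Veronese varieties of degrees at least three. Ballico \cite{Ba} showed that, under numerical hypotheses, non-defectivity survives multiplication by a rational normal curve of degree at least two. For Segre varieties, Gesmundo \cite{Ge} obtained asymptotic bounds from the induction of \cite{AOP}. Blomenhofer and Casarotti \cite{BC} proved that an invariant variety in an irreducible representation can have a defective $s$-secant variety only if $|s-N/D|<D$.

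We borrow three ideas. The stationarity argument is due to \AA dlandsvik \cite{Ad} and Nenashev \cite{Ne}, and its equivariant form to \cite{BC}. Collisions of double points were studied by Ciliberto and Miranda \cite{CM}, and applied to secant varieties by Galuppi and Oneto \cite{GO}. The movable vectors are chosen by Rado's theorem on independent transversals \cite{Ra,Pe}.

\section{Tensor algebra for products of cones}

In this section we identify the worst case and describe its symmetries. We write $T_qX$ for the affine tangent space at a smooth point $q$. By Terracini's lemma \cite{Te}, $\dim\sigma_s(X)+1$ is the maximum of $\dim(T_{q_1}X+\dots+T_{q_s}X)$ over smooth points $q_1,\dots,q_s$.

\begin{notation}\label{nota}
Let $Z_i\subseteq\PP^{n_i}=\PP(U_i)$ be non-degenerate of dimension $d_i$, for $i=1,\dots,k$.
\begin{itemize}
\item $V=U_1\otimes\dots\otimes U_k$, \ $N=\dim V$, \ $D=1+\sum d_i$, \ and $p_i=n_i-d_i+2$.
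\item For $J\subseteq\{1,\dots,k\}$,
$$N_J=\prod_{i\in J}p_i\prod_{i\notin J}(n_i+1),\qquad D_J=D-\sum_{i\in J}(d_i-1).$$
\item $\cC=\{i\mid 1<d_i<n_i\}$.
\item $C_i\subseteq\PP^{n_i}$ is the closure of the image of
$$\phi_i(x_i,y_{i,1},\dots,y_{i,d_i-1})=(1,x_i,\dots,x_i^{p_i-1},y_{i,1},\dots,y_{i,d_i-1}).$$
We write $U_i=R_i\oplus\Lambda_i$, where $R_i$ corresponds to the first $p_i$ coordinates. Thus $C_i$ is the cone with vertex $\PP(\Lambda_i)$ over a rational normal curve in $\PP(R_i)$.
\end{itemize}
\end{notation}

\begin{lemma}\label{degen}
For all $s$ we have $\dim\sigma_s(Z_1\times\dots\times Z_k)\ge\dim\sigma_s(C_1\times\dots\times C_k)$.
\end{lemma}

\begin{proof}
Consider one factor and drop its index. By Bertini's theorem, $d-1$ general hyperplanes cut $Z$ in a reduced irreducible curve spanning a $\PP^{p-1}$. At a general point of this curve, linear forms vanish on it to the orders $0,1,\dots,p-1$. The equations $y_1,\dots,y_{d-1}$ of the hyperplanes are part of a system of local coordinates $(x,y)$ on $Z$ at that point. So in a suitable basis of $U$, the variety $Z$ has a local holomorphic parametrization
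$$(f_0(x,y),\dots,f_{p-1}(x,y),y_1,\dots,y_{d-1}),\qquad f_a(x,0)=x^a+O(x^{a+1}).$$
For $t\ne0$ the map with components $t^{-a}f_a(tx,t^py)$ and $y_1,\dots,y_{d-1}$ locally parametrizes a variety projectively equivalent to $Z$. As $t\to0$ it converges to $\phi$, together with its derivatives, uniformly on compact sets.

Do this in every factor. The tangent spaces at any $s$ parameter values converge to the corresponding tangent spaces of $C_1\times\dots\times C_k$. The lemma follows from semicontinuity of rank and Terracini's lemma.
\end{proof}

When we call $Z_i$ a {\it cone over a curve}, we mean that it has a vertex $\PP(\Lambda_i)$ with $\dim\Lambda_i=d_i-1$. Curves and projective spaces are included.

\begin{lemma}\label{upper}
If $Z_i$ is a cone over a curve for each $i\in J$, then
$$\dim\sigma_s(Z_1\times\dots\times Z_k)+1\le N-N_J+sD_J.$$
\end{lemma}

\begin{proof}
Replace $U_i$ by $U_i/\Lambda_i$ for $i\in J$. This gives a quotient of $V$ of dimension $N_J$, in which a general tangent space has an image of dimension $D_J$.
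\end{proof}

Each $C_i$ is preserved by a connected group $G_i$ acting linearly on $U_i$. If $d_i=n_i$ we take $SL(U_i)$, and if $d_i=1$ we take $SL_2$. For $i\in\cC$ we take $(SL_2\times GL(\Lambda_i))\ltimes\mathrm{Hom}(R_i,\Lambda_i)$. Let $G=\prod G_i$.

For $I\subseteq\cC$, let $V_I\subseteq V$ be the tensor product of the spaces $\Lambda_i$ for $i\in I$, $R_i$ for $i\in\cC\setminus I$, and $U_i$ for $i\notin\cC$. Then $V=\bigoplus V_I$. We give $V_I$ the {\it degree} $|I|$ and put $F^j=\bigoplus_{|I|\ge j}V_I$.

\begin{lemma}\label{invariant}
A $G$-invariant subspace $W\subseteq V$ is a sum of some of the $V_I$. If it contains $V_I$, then it contains $V_{I'}$ for all $I'\supseteq I$. In particular, if $J=J(W)=\{i\in\cC\mid V_{\{i\}}\subseteq W\}$, then $\dim W\ge N-N_J$.
\end{lemma}

\begin{proof}
The $V_I$ are irreducible under the reductive part of $G$, and the centers of the groups $GL(\Lambda_i)$ distinguish them. This gives the first claim. If $i\in\cC\setminus I$ and $g\ne1$ lies in the subgroup $\mathrm{Hom}(R_i,\Lambda_i)$, then $g-1$ is a nonzero map from $V_I$ to $V_{I\cup\{i\}}$. This gives the second. Finally, the $V_I$ with $I\cap J\ne\emptyset$ have total dimension $N-N_J$.
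\end{proof}

\section{Flexible limits of tangent spaces}

We first work with any connected algebraic group $G$ acting linearly on a vector space $V$. For subspaces $B,W\subseteq V$, write $[B]_W=\dim (B+W)/W$.

Fix subspaces $B_1,\dots,B_m$. For $\vec j=(j_1,\dots,j_m)$, let $S_{\vec j}$ be the span of $j_i$ general translates of $B_i$ for each $i$, and let $f(\vec j)=\dim S_{\vec j}$. Each invariant subspace $W$ gives an upper bound
$$f(\vec j)\le f_W(\vec j):=\dim W+\sum_i j_i[B_i]_W.$$
The next lemma adapts the stationarity lemma of \cite{Ad,Ne,BC} to several subspaces in a reducible representation.

\begin{lemma}\label{stat}
Let $b\ge\sum\dim B_i$ be an integer and suppose $j_i\ge b$ for all $i$. There are invariant subspaces $W_-$ and $W_+$, each of which is zero or meets some $B_i$ nontrivially, such that
\begin{itemize}
\item[(i)] $f(\vec j)\ge f_{W_-}(\vec j)-b^2$ and $f(\vec j)\ge f_{W_+}(\vec j)-b^2$;
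\item[(ii)] if $W_-=W_+$ then $f(\vec j)=f_{W_+}(\vec j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a_i(\vec h)=\dim(B_i\cap S_{\vec h})$, which is nondecreasing in $\vec h$. Let $\vec1=(1,\dots,1)$, and call $\vec h$ {\it stationary} if $a_i(\vec h)=a_i(\vec h+\vec1)$ for all $i$.

Suppose that $\vec h$ is stationary and let $S=S_{\vec h}$. Form $S'$ by replacing one summand of $S$ with a new general translate of the same subspace. Then $S+S'$ is a general span with multiplicities between $\vec h$ and $\vec h+\vec1$. Comparing dimensions gives
$$B_i\cap S=B_i\cap(S+S')=B_i\cap S'.$$
Replacing the summands one at a time, we see that $K_i=B_i\cap S$ is the same for all general $S$. Hence for each $g\in G$ we have $gB_i\cap S=gK_i$ for general $S$.

Let $W$ be the span of all the $gK_i$. It is invariant, and it is zero or meets some $B_i$. Finitely many $gK_i$ span it, so $W\subseteq S$ for general $S$. For a further general translate $gB_i$ we get $(gB_i+W)\cap S=W$. A fortiori, a general translate is independent modulo $W$ from any part of the summands of $S$. Adding the summands one at a time shows that they are independent modulo $W$. Therefore $f(\vec h)=f_W(\vec h)$.

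The function $t\mapsto\sum_i a_i(\vec j+t\vec1)$ is nondecreasing with values in $\{0,\dots,b\}$. So $\vec j+t\vec1$ is stationary for some $t=t_-\in[-b,0]$ and for some $t=t_+\in[0,b]$. Let $W_-$ and $W_+$ be the corresponding subspaces. When $t$ increases by one, $f$ and $f_{W_\pm}$ each increase by an amount between $0$ and $b$. This proves (i).

The function $f(\vec j+t\vec1)$ is concave in $t$, since a subspace adds no more to a larger span than to a smaller one. If $W_-=W_+$, it agrees at $t_-$ and $t_+$ with the linear upper bound $f_{W_+}(\vec j+t\vec1)$. It then agrees with it at $t=0$, which proves (ii).
\end{proof}

Now let $X\subseteq\PP(V)$ be a $G$-invariant variety.

\begin{defn}
A subspace $L\subseteq V$ is a {\it limit of $w$ tangent spaces} if there are smooth points $q_1(t),\dots,q_w(t)$ of $X$ such that every vector of $L$ is a limit, as $t\to0$, of vectors of $\sum T_{q_i(t)}X$.

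A pair of subspaces $B^-\subseteq B^+$ is {\it flexible of weight $w$} if $B^-+\langle v\rangle$ is a limit of $w$ tangent spaces for general $v\in B^+$.
\end{defn}

\begin{thm}[Flexibility Theorem]\label{flex}
Let $T$ be the tangent space to $X$ at a smooth point. Let $B_i^-\subseteq B_i^+$ be flexible pairs of weights $w_i$, for $i=1,\dots,m$. Put
$$b=\dim T+\sum\dim B_i^+,\qquad P=b^2,\qquad s_0=s-P\sum w_i,$$
and assume $s_0\ge b$. Call an invariant subspace $W$ {\rm relevant} if it is zero or has nonzero intersection with one of $T,B_1^+,\dots,B_m^+$. For a vector of signs $\epsilon\in\{-,+\}^m$ with $\nu(\epsilon)$ minus signs, put
$$E(W,\epsilon)=\dim W+s_0[T]_W+P\sum_i[B_i^{\epsilon_i}]_W+P\,\nu(\epsilon).$$
Let $\tau$ be an integer. Suppose that for each $\epsilon$
\begin{itemize}
\item[(1)] every relevant $W$ satisfies $E(W,\epsilon)\ge\tau$;
\item[(2)] at most one relevant $W$ satisfies $E(W,\epsilon)<\tau+P$.
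\end{itemize}
Then $\dim\sigma_s(X)+1\ge\tau$.
\end{thm}

\begin{proof}
Take $s_0$ general translates of $T$ and $P$ general translates of each pair. Denote the translated pairs by $L_\gamma^-\subseteq L_\gamma^+$ for $\gamma=1,\dots,mP$. Let $S$ be the span of the translates of $T$ and all the $L_\gamma^-$. Choose general vectors $v_\gamma\in L_\gamma^+$.

The space $S+\langle v_1,\dots,v_{mP}\rangle$ is a limit of $s$ tangent spaces, so its dimension is at most $\dim\sigma_s(X)+1$. Rado's theorem \cite{Ra}, in the defect form of \cite{Pe}, computes the rank of general vectors chosen one from each of finitely many subspaces. It gives
$$\dim\big(S+\langle v_1,\dots,v_{mP}\rangle\big)=\min_{\Gamma\subseteq\{1,\dots,mP\}}\Big\{\dim\Big(S+\sum_{\gamma\in\Gamma}L_\gamma^+\Big)+mP-|\Gamma|\Big\}.$$
Since the translates are general, the expression in braces depends only on the numbers $c_i$ of translates of the $i$-th pair that occur in $\Gamma$. It is submodular in $\Gamma$, and hence concave in each $c_i$. So the minimum is attained with every $c_i\in\{0,P\}$.

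Put $\epsilon_i=-$ if $c_i=0$ and $\epsilon_i=+$ if $c_i=P$. Let $f$ be the function of Lemma~\ref{stat} for the subspaces $T,B_1^{\epsilon_1},\dots,B_m^{\epsilon_m}$, and let $\vec j=(s_0,P,\dots,P)$. We have shown
$$\dim\sigma_s(X)+1\ge f(\vec j)+P\nu(\epsilon),$$
and by definition $E(W,\epsilon)=f_W(\vec j)+P\nu(\epsilon)$.

The subspaces $W_\pm$ of Lemma~\ref{stat} are relevant. If they coincide, we conclude by part (ii) of the lemma and hypothesis (1). If they differ, hypothesis (2) gives $E(W,\epsilon)\ge\tau+b^2$ for one of them, and we conclude by part (i).
\end{proof}

We return to $X=C_1\times\dots\times C_k$ and the group of Section 2. Let $\Phi=\phi_1\otimes\dots\otimes\phi_k$, and from now on let $T$ be the tangent space at $\Phi(0)$. We need two flexible pairs. The first comes from three colliding points.

\begin{prop}\label{three}
Suppose $k\ge4$ and $X\ne(\PP^1)^4$. There is a flexible pair $B_1^-\subseteq B_1^+$ of weight $3$ with $\dim B_1^\pm=3D\pm1$, such that every invariant subspace $W\ne V$ satisfies
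$$[T]_W\ge D_J,\qquad [B_1^\pm]_W\ge3D_J\pm1,\qquad\text{where }J=J(W).$$
\end{prop}

\begin{proof}
Let $A$ be the span of the $D-1$ partial derivatives with respect to the variables $x_i$ and $y_{i,\alpha}$. Each operator $\partial\in\mathrm{Sym}\,A$ gives a vector $\partial\Phi(0)\in V$. Put
$$\xi=\sum_i\partial_{x_i},\qquad\eta=\sum_i i\,\partial_{x_i},\qquad H=\langle\xi,\eta\rangle.$$
We make one modification, in the {\it special case} where $k=4$ and all $p_i=2$. There we may assume $d_1\ge2$. We rename $y_{1,1}$ as $x_5$ and let these two sums run up to $5$. Define
$$B_1^+=\big(\C\oplus A\oplus HA\oplus\mathrm{Sym}^3H\big)\Phi(0),\qquad
B_1^-=\big(\C\oplus A\oplus HA\oplus\langle\xi^3,\eta^3\rangle\big)\Phi(0).$$

\medskip
{\it The pair is flexible.} Identify $A$ with the parameter space. For $c\ne0$, consider the three points with parameters $0$, $t\xi$ and $-tc\eta$. The tangent space at the first is $(\C\oplus A)\Phi(0)$. Difference quotients of first derivatives converge to vectors spanning $HA\,\Phi(0)$. If $q$ and $q'$ are two of the parameters and $q-q'=t\zeta$, then Taylor's formula gives
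$$\frac t2\big(\zeta\Phi(q)+\zeta\Phi(q')\big)-\big(\Phi(q)-\Phi(q')\big)=\frac{t^3}{12}\,\zeta^3\Phi(0)+O(t^4).$$
Thus $B_1^-+\langle(\xi+c\eta)^3\Phi(0)\rangle$ is a limit of three tangent spaces. Modulo $\xi^3$ and $\eta^3$, the operator $(\xi+c\eta)^3$ is proportional to $\xi^2\eta+c\,\xi\eta^2$. This represents a general direction in $B_1^+/B_1^-$.

\medskip
{\it The dimensions.} Let $A_J\subseteq A$ be spanned by the partial derivatives other than those in the variables $y_{i,\alpha}$ with $i\in J$. The space $\C\oplus A_J\oplus HA_J\oplus\mathrm{Sym}^3H$ has dimension
$$1+(D_J-1)+(2D_J-3)+4=3D_J+1.$$
All remaining claims follow once we show that it injects into $V/W$.

Through $\Phi$, linear forms on $V$ become polynomials, and $W^\perp$ is spanned by monomials. By Lemma~\ref{invariant}, it contains each coordinate of $\Phi$ that involves only $x$-variables. It also contains each coordinate that involves exactly one variable $y_{i,\alpha}$, if $i\notin J$. We must show that no nonzero operator in our space annihilates all these monomials at $0$. We may treat each order separately, and the orders $0$ and $1$ are clear.

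In order $3$, the forms $x_1,\dots,x_4$ are pairwise independent on $H$. Their four products three at a time therefore restrict to a basis of the cubic forms on $H$. So they separate the elements of $\mathrm{Sym}^3H$.

In order $2$, suppose that $\Delta=\xi a+\eta a'$ annihilates the quadratic monomials in $W^\perp$, with $a,a'\in A_J$. Let $y=y_{i,\alpha}$ with $i\notin J$. Applying $\Delta$ to $yx_j$ gives $a(y)+j\,a'(y)=0$ for all $j\le k$ with $j\ne i$. So $a$ and $a'$ involve only the $x$-variables.

View $\Delta$ as a symmetric bilinear form on the span of the $x_i$. It vanishes on $H^\perp\times H^\perp$. For any three distinct indices there is a linear form $h_{ijl}\in H^\perp$ which involves exactly $x_i,x_j,x_l$. Outside the special case, the monomials $x_ix_j$ show that $\Delta$ is diagonal. There are three cases.
\begin{itemize}
\item If $k\ge5$, choose five distinct indices $i,j,l,j',l'$. Then $\Delta(h_{ijl},h_{ij'l'})=0$ gives $\Delta_{ii}=0$.
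\item If $k=4$ and, say, $p_1\ge3$, the monomial $x_1^2$ gives $\Delta_{11}=0$. For $\{i,j,l\}=\{2,3,4\}$, the equation $\Delta(h_{1ij},h_{1il})=0$ then gives $\Delta_{ii}=0$.
\item In the special case, only the diagonal entries and $\Delta_{15}$ can be nonzero. The equations $\Delta(h_{i15},h_{234})=0$ give $\Delta_{ii}=0$ for $i=2,3,4$. Evaluating $\Delta$ on $h_{123}$ and $h_{523}$ then gives $\Delta_{11}=\Delta_{15}=\Delta_{55}=0$.
\end{itemize}
In every case $\Delta=0$.
\end{proof}

The movable vector of the first pair survives modulo every proper invariant subspace. That of the second pair lies in $F^1$. This difference will let Theorem~\ref{flex} distinguish $W=0$ from $W=F^1$.

\begin{prop}\label{four}
Suppose $k\ge4$ and that all the $C_i$ equal one cone $C$ with $d\ge2$ and $p\ge6$. There is a flexible pair $B_2^-\subseteq B_2^+$ of weight $4$ with
$$\dim B_2^\pm=4D\pm1,\qquad[B_2^\pm]_{F^1}=4(k+1),\qquad B_2^+\cap F^3=0.$$
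\end{prop}

\begin{proof}
For $i=0,1,2$, let $a_i$ and $a_i'$ be the value and the derivative of $(1,x,\dots,x^{p-1})$ at $x=i$. These six vectors of $R$ are independent because $p\ge6$. Fix a nonzero vector $\ell\in\Lambda$. The tangent space to $C$ at $a_i$, and also at $a_i+\ell$, is $\langle a_i,a_i'\rangle\oplus\Lambda$. Consider the following points of $C\times C$:
$$q_1=a_1\otimes a_0,\quad q_2=a_2\otimes(a_0+\ell),\quad q_3=a_0\otimes a_1,\quad q_4=(a_0+\ell)\otimes a_2.$$
Let $z$ be the value of $\phi_3\otimes\dots\otimes\phi_k$ at $0$, and let $T'$ be the span of its first derivatives there. Let $z_3,z_4\in T'$ be the derivatives in $x_3$ and $x_4$. Define
$$B_2^-=\sum_{i=1}^4T_{q_i\otimes z}X,\qquad B_2^+=B_2^-+\ell\otimes\ell\otimes\langle z_3,z_4\rangle.$$

The vector $\ell\otimes\ell$ lies in the span of the tangent spaces to $C\times C$ at $q_1,q_2$, and also in the span of those at $q_3,q_4$. In the last two points only, replace $z$ by a curve $z(t)$ on $C^{k-2}$ with $z(0)=z$. The span of the four tangent spaces then contains $\ell\otimes\ell\otimes(z(t)-z)/t$. Since $z'(0)$ can be any vector of $\langle z_3,z_4\rangle$, the pair is flexible.

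We have $B_2^-=(L\otimes z)\oplus(\langle q_1,\dots,q_4\rangle\otimes T')$, where $L$ is the span of the four tangent spaces to $C\times C$. The space $L$ is spanned by the following tensors and their transposes. They are sorted by the degree of their lowest nonzero component.
$$\begin{array}{ll}
\text{degree }0:& a_1\otimes a_0,\ \ a_2\otimes a_0,\ \ a_1\otimes a_0',\ \ a_2\otimes a_0',\ \ a_1'\otimes a_0,\ \ a_2'\otimes(a_0+\ell);\\
\text{degree }1:& a_1\otimes\Lambda,\ \ a_2\otimes\Lambda,\ \ \Lambda\otimes a_0;\\
\text{degree }2:& \Lambda\otimes\ell.
\end{array}$$
With the transposes included, the lowest components span spaces of dimensions $12$, $6(d-1)$ and $2(d-1)-1$. The only redundancy is that $\ell\otimes\ell$ occurs twice.

The space $T'$ has a basis with $k-2$ vectors of degree $0$ and $(k-2)(d-1)$ vectors of degree $1$. The lowest components of $q_1,\dots,q_4,\ell\otimes\ell$ are independent. Altogether we obtain bases of $B_2^\pm$ with $4D\pm1$ elements, whose lowest components are independent and have degree at most $2$. Exactly $4(k+1)$ of these components have degree $0$. The three claims follow.
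\end{proof}

\section{Non-defectivity for products of arbitrary varieties}

We keep Notation~\ref{nota}. By Lemma~\ref{upper}, a product of cones over curves is defective as soon as $N_J/D_J\ge N/D+1$ for some $J$: take $s=\lceil N/D\rceil$. The next theorem shows that the opposite inequalities, with a margin, force every product to be non-defective.

\begin{thm}\label{general}
Let $k\ge4$, and let $Z_i\subseteq\PP^{n_i}$ be non-degenerate varieties. Suppose that $N\ge54D^3$ and that
$$\frac{N}{D}\,D_J-N_J\ \ge\ 18D^2\qquad\text{for every nonempty }J\subseteq\cC.$$
Then $Z_1\times\dots\times Z_k$ is non-defective.
\end{thm}

\begin{proof}
By Lemma~\ref{degen} we may take $X=C_1\times\dots\times C_k$. The hypothesis on $N$ excludes $(\PP^1)^4$. It suffices to treat $s=\lfloor N/D\rfloor$ and $s=\lceil N/D\rceil$.

We apply Theorem~\ref{flex} with $\tau=\min\{sD,N\}$ and the single pair of Proposition~\ref{three}. Here $b=4D+1$. Since $D\ge5$, we have $P\le18D^2$ and
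$$3P+b=48D^2+28D+4\le54D^2\le s,$$
so $s_0\ge b$. For the two trivial subspaces,
$$E(0,-)=sD,\qquad E(0,+)=sD+P,\qquad E(V,-)=N+P,\qquad E(V,+)=N.$$

Let $W$ be any other relevant subspace and put $J=J(W)$. If $J$ were empty, Proposition~\ref{three} would show that $W$ meets neither $T$ nor $B_1^+$. So $J\ne\emptyset$. By Lemma~\ref{invariant} and Proposition~\ref{three}, for either sign we have
$$E(W,\pm)\ge N-N_J+sD_J.$$
As a function of a real variable $s$, the difference $N-N_J+sD_J-\min\{sD,N\}$ is smallest at $s=N/D$. There it equals $ND_J/D-N_J\ge P$. Hence $E(W,\pm)\ge\tau+P$, and both hypotheses of Theorem~\ref{flex} hold.
\end{proof}

For a Segre variety the set $\cC$ is empty, and only the condition $N\ge54D^3$ remains. For arbitrary factors we obtain the following.

\begin{coro}\label{mixed}
Let $k\ge43$, and let $Z_i\subseteq\PP^{n_i}$ be non-degenerate varieties with $n_i\le k$ for all $i$. Then $Z_1\times\dots\times Z_k$ is non-defective.
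\end{coro}

\begin{proof}
We have $D\le(k+1)^2$, and so $N\ge2^k\ge18(k+1)^7\ge18(k+1)D^3\ge54D^3$. For nonempty $J\subseteq\cC$ put $x=D-D_J\ge1$. Bernoulli's inequality and the bound $D_J\ge k+1$ give
$$\frac{N_J}{N}\le\Big(1-\frac1{k+1}\Big)^x\le\frac{k}{k+x},\qquad\frac{D_J}{D}\ge\frac{k+1}{k+1+x}.$$
Therefore
$$\frac ND D_J-N_J\ge\frac{Nx}{(k+x)(k+1+x)}\ge\frac{N}{(k+1)D}\ge18D^2.\qedhere$$
\end{proof}

\begin{exa}
The condition $n_i\le k$ cannot be weakened to $n_i\le k+2$. Let $k\ge4$, let $Z_1\subset\PP^{k+2}$ be a two-dimensional cone, and let the other factors be $\PP^1$. Take $J=\{1\}$ and $s=2^{k-1}+1$ in Lemma~\ref{upper}. The resulting bound is $sD-1$, which is less than $N=(k+3)2^{k-1}$. So the product is defective.
\end{exa}

\section{The sharp bound for products of $d$-folds in $\PP^n$}

When the factors have equal dimensions we can remove the margin from Theorem~\ref{general}, and we can also handle the defective cases. Throughout this section all $n_i=n$ and all $d_i=d$. We put
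$$u=n+1,\qquad\lambda=d-1,\qquad p=u-\lambda,\qquad\theta=p/u.$$
Thus $N=u^k$ and $D=kd+1$. If $|J|=j$ then $N_J=N\theta^j$ and $D_J=D-j\lambda$. We first collect the numerical estimates.

\begin{lemma}\label{tech}
Suppose that $n\ge2$ and $k\ge13$, or that $n\ge10^6$ and $k\ge4$.
\begin{itemize}
\item[(i)] $N\ge54D^3$.
\item[(ii)] If $d\ge2$ and $\theta^k>1/(2d)$, then $p\ge6$ and
$$\lambda^2u^{k-2}\ge k(7D+1)(8D+2)^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
Proof of (i). We have $D\le kn+1$. For $n\ge2$ and $k\ge13$ the ratio $(n+1)^k/(kn+1)^3$ increases in both variables, and $3^{13}>54\cdot27^3$. For $n\ge10^6$ and $k\ge4$ we have
\begin{equation}\label{size}
u^{k-3}\ge2500k^4,
\end{equation}
which suffices because $D\le ku$.

Proof of (ii). From $\exp(-k\lambda/u)\ge\theta^k>1/(2\lambda+2)\ge4^{-\lambda}$ we get $u>k/\log4$. So $u\ge10$ when $k\ge13$, and (\ref{size}) holds in both ranges. In both ranges we also have $p=u\theta>u(2u)^{-1/k}>6$. Finally, $D\ge9$, $D\le ku$ and $D\le\frac94k\lambda$. Hence
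$$k(7D+1)(8D+2)^2\le490kD^3\le2500k^4\lambda^2u\le\lambda^2u^{k-2}.\qedhere$$
\end{proof}

\begin{thm}\label{main}
Let $Z_1,\dots,Z_k\subseteq\PP^n$ be non-degenerate varieties of dimension $d$. Suppose that $k\ge13$, or that $k\ge4$ and $n\ge10^6$. Then for every $s\ge1$,
$$\dim\sigma_s(Z_1\times\dots\times Z_k)+1\ \ge\ \min\left\{s(kd+1),\ (n+1)^k,\ s(k+1)+(n+1)^k-(n-d+2)^k\right\}.$$
If every $Z_i$ is a cone over a curve, then equality holds for every $s$.
\end{thm}

\begin{proof}
Call the right-hand side $\tau(s)$. For cones over curves it is an upper bound, by Lemma~\ref{upper}. By Lemma~\ref{degen} it remains to prove the lower bound for $X=C^k$. For $n=1$ this is the theorem of \cite{CGG} quoted in the introduction, so let $n\ge2$. If $d=1$ or $d=n$, then $X$ is non-defective by Theorem~\ref{general} and Lemma~\ref{tech}(i). Assume from now on that $1<d<n$.

\medskip
{\it Case 1: $\theta^k\le1/(2d)$.} The function $m(j)=N(D-j\lambda)/D-N\theta^j$ is concave and vanishes at $0$. Since $D\le d(k+1)$, we have $\theta^k\le(k+1)/(2D)$, and hence $m(k)\ge(k+1)N/(2D)$. For $1\le j\le k$ it follows that
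$$m(j)\ge\frac{m(k)}k\ge\frac N{2D}\ge27D^2.$$
So $X$ is non-defective by Theorem~\ref{general}.

\medskip
{\it Case 2: $\theta^k>1/(2d)$.} Now $p\ge6$, and we apply Theorem~\ref{flex} with the two pairs of Propositions~\ref{three} and~\ref{four}. Thus $b=8D+2$, $P=b^2$ and $s_0=s-7P$. Put $\Theta=\lambda^2u^{k-2}$. Lemma~\ref{tech}(ii) says that
\begin{equation}\label{gap}
\Theta/k\ge7PD+P.
\end{equation}
Let $s_*=7P+b$. Then $s_*D\le\Theta\le N-p^k$, so $\tau(s_*)=s_*D$. The claim for $s_*$ asserts that $s_*$ general tangent spaces are independent, and so it implies the claim for all smaller $s$. We may therefore assume $s\ge s_*$, that is, $s_0\ge b$.

Define
$$g(j)=N(1-\theta^j)+s(D-j\lambda),$$
so that $\tau(s)=\min\{g(0),g(k),N\}$. Modulo $F^1$, all derivatives of $\Phi$ that involve a $y$-variable vanish. So the bounds of Proposition~\ref{three} are equalities for $W=F^1$. Together with Proposition~\ref{four}, this gives the following values of $E(W,\epsilon)$.
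$$\begin{array}{c|cccc}
 W&(-,-)&(-,+)&(+,-)&(+,+)\\ \hline
0&g(0)&g(0)+P&g(0)+P&g(0)+2P\\
F^1&g(k)+P&g(k)&g(k)+2P&g(k)+P\\
V&N+2P&N+P&N+P&N
\end{array}$$
All entries are at least $\tau(s)$, and each column has at most one entry below $\tau(s)+P$. It remains to show that $E(W,\epsilon)\ge\tau(s)+P$ for every other relevant $W$.

For such a $W$ put $j=|J(W)|$. Then $j<k$, since the only invariant subspaces containing $F^1$ are $F^1$ and $V$. Discarding the contributions of the two pairs gives
$$E(W,\epsilon)\ge\dim W+s(D-j\lambda)-7PD.$$
By (\ref{gap}) it is enough to prove
\begin{equation}\label{goal}
\dim W+s(D-j\lambda)\ge\tau(s)+\Theta/k.
\end{equation}

Suppose $j=0$. By Proposition~\ref{three}, $W$ meets neither $T$ nor $B_1^+$, so it meets $B_2^+$. By Proposition~\ref{four} it is not contained in $F^3$. Hence it contains some $V_I$ with $|I|=2$, together with all $V_{I'}$ for $I'\supseteq I$. These have total dimension $\Theta$, and (\ref{goal}) follows.

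Suppose $1\le j\le k-1$. By Lemma~\ref{invariant}, the left side of (\ref{goal}) is at least $g(j)$. The increments $g(i+1)-g(i)$ decrease, and the first exceeds the second by $N(1-\theta)^2=\Theta$. So the sequence $g(0)+\Theta,\ g(1),\ \dots,\ g(k)$ is still concave. Therefore
$$g(j)\ge\frac{k-j}{k}\big(g(0)+\Theta\big)+\frac jk\,g(k)\ge\tau(s)+\Theta/k.$$
This proves (\ref{goal}), and Theorem~\ref{flex} completes the proof.
\end{proof}

\begin{coro}\label{criterion}
Let $n$ and $k$ be as in Theorem~\ref{main}, and let $2\le d\le n$. All Segre products of $k$ non-degenerate $d$-folds in $\PP^n$ are non-defective if and only if no integer $s$ satisfies
\begin{equation}\label{interval}
\frac{(n+1)^k-(n-d+2)^k}{k(d-1)}<s<\frac{(n-d+2)^k}{k+1}.
\end{equation}
In particular, they are all non-defective if $(n+1)^k\ge d\,(n-d+2)^k$.
\end{coro}

\begin{proof}
Condition (\ref{interval}) says that the third term of the minimum in Theorem~\ref{main} is smaller than both of the others. If $u^k\ge dp^k$, the left end of the interval is at least $p^k/k$, so the interval is empty.
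\end{proof}

\begin{coro}\label{powers}
Let $Z\subseteq\PP^n$ be any non-degenerate variety. Then $Z^k$ is non-defective for all
$$k\ge\max\{13,\ (n+1)\log2\}.$$
If $Z$ is a two-dimensional cone, then $Z^k$ is defective for $4\le k\le n\log2-1$.
\end{coro}

\begin{proof}
For $d=1$ the first claim is immediate from Theorem~\ref{main}. For $d\ge2$ and $k\ge u\log2$, we have $\theta^k\le\exp(-k\lambda/u)\le2^{-\lambda}\le1/d$. So Corollary~\ref{criterion} applies.

Now let $d=2$ and $4\le k\le n\log2-1$. Then
$$\theta^k\ge\exp(-k/n)\ge2^{-k/(k+1)}\ge\frac12\Big(1+\frac{\log2}{k+1}\Big),$$
and so $(2k+1)\theta^k-(k+1)>1/10$. The interval (\ref{interval}) then has length greater than $u^k/(10k(k+1))$. This exceeds $1$ because $u\ge k+2$. The interval therefore contains an integer, and Lemma~\ref{upper} shows that $Z^k$ is defective.
\end{proof}

\begin{exa}
Take surfaces in $\PP^{100}$. The interval (\ref{interval}) is empty when $(100/101)^k\le(k+1)/(2k+1)$, which holds for all $k\ge69$. So every product of $69$ or more non-degenerate surfaces in $\PP^{100}$ is non-defective. The $68$-th power of a cone is defective.
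\end{exa}

\section{Closing Remarks and Open Questions}

\noindent THE REMAINING CASES

\smallskip
For $k\ge4$, Theorem~\ref{main} omits finitely many pairs $(n,k)$, all with $k\le12$. Our proof cannot reach them all, because it spends on the order of $D^2$ points on flexible pairs. For the same reason it does not apply to $(\PP^n)^3$. Some exceptions are unavoidable, since $(\PP^1)^4$ and $(\PP^2)^3$ are defective. We do not settle the full classification of defective Segre varieties proposed in \cite[Question 6.6]{AOP}.

\bigskip
\noindent OPEN QUESTIONS

\begin{question}
Does Theorem~\ref{main} hold for all $n$ and all $k\ge5$?
\end{question}

\begin{question}
Let the $Z_i$ be cones over curves, of any dimensions, in projective spaces of bounded dimension. For large $k$, is $\dim\sigma_s(Z_1\times\dots\times Z_k)+1$ always the least of $N$ and the numbers $N-N_J+sD_J$?
\end{question}

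\begin{question}
Let $k\ge13$ and suppose that $Z^k$ is defective, where $Z\subset\PP^n$ has dimension $d$. Must $Z$ have a linear projection onto a non-degenerate $d'$-fold in $\PP^{n'}$ with $(n'+1)^k/(kd'+1)>(n+1)^k/(kd+1)$?
\end{question}

\end{document}
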